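\documentclass[twocolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tp}{\tilde p}
\newcommand{\tn}{\tilde\nu}
\newcommand{\tb}{\widetilde\Box}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact latent solitons, black strings and black branes in f(R)-gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $f(R)$ gravity with $d$ toroidal extra dimensions and look for bodies which give the post-Newtonian parameter $\gamma=1$ at every distance. The known asymptotic latent solitons do this only in the linearized theory, and only at distances much larger or much smaller than the range $\lambda$ of the scalaron. We treat the problem with the full field equations. Let the parameters of the equations of state in the extra dimensions lie between $-1$ and $w$. Weakly gravitating solutions of radius $L$ exist if $dw>1$ and $\sinh(L/\lambda)/(L/\lambda)>(d+1)(2w+1)/(dw-1)$. They do not exist, whatever the shape of the body, if $dw\le1$ or if the last inequality is reversed. The solutions which we construct are smooth, and their exterior is exactly that of a black string or a black brane. For large $L/\lambda$ we obtain such solutions also in strong fields, with the dominant energy condition satisfied for any $d\ge1$. Of the two asymptotic classes, only the first has an exact counterpart.
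\end{abstract}

\maketitle

\section{\label{sec:1}Introduction}

Extra spatial dimensions and Lagrangians $f(R)$ nonlinear in the scalar curvature are two of the most studied extensions of General Relativity. The former appear in many schemes of unification \cite{OW}. The latter provide a model of inflation \cite{Star} and have been widely applied to the present acceleration of the Universe \cite{SF}. Both bring in scalar fields: the radions, which measure the size of the internal space, and the scalaron, which measures the curvature. A theory with both ingredients \cite{GMZ} has to explain why these fields leave no trace in the deflection of light and in the delay of radar signals, i.e. why the post-Newtonian parameter $\gamma$ is so close to unity.

For toroidal compactification this question was studied by Eingorn, Zhuk and their collaborators. A pressureless mass fails the tests both for $f(R)=R$ \cite{EZ1} and for nonlinear $f$ \cite{EZf}. In the linear model the difficulty is removed by tension. If the parameters $\omega_\mu$ of the equations of state in the $d$ extra dimensions add up to $\Omega=-d/2$, the internal volume stays constant and $\gamma=1$. The corresponding exact solutions are the latent solitons, which include black strings and black branes \cite{EZ2,EMCZ}. For nonlinear $f$, Ref.~\cite{EZ} found two classes of asymptotic latent solitons. The first has $\Omega=-d/2$ and gives $\gamma=1$ at distances much greater than the scalaron range $\lambda$. The second has $\Omega=-(d+1)/2$ and gives $\gamma=1$ at distances much smaller than $\lambda$. Both were obtained from linearized equations with a point-like source, and each fails in the opposite region. Ref.~\cite{Rem} noted that the internal volume varies for the second class, and left the higher orders open. Later work turned to curved internal spaces, for linearized sources \cite{CEZ} and for black holes \cite{PR}.

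To our knowledge, no source which is latent at all distances has been found in the toroidal $f(R)$ models. The obstacle is familiar from four dimensions. Any Ricci-flat metric solves the vacuum equations if $f(0)=0$. However, matter generates a Yukawa tail \cite{Stelle,KL}, and a star can be matched to the Schwarzschild metric only under additional conditions \cite{Sen,GGGR}.

In the present paper we give up both the asymptotic regions and the linearization. The source has a finite radius $L$, and the $\omega_\mu$ may vary inside it between $-1$ and $w$. We prove that weakly gravitating solutions of the full field equations, latent at all distances, exist when $dw>1$ and
\begin{equation}\label{main}
\frac{\sinh(L/\lambda)}{L/\lambda}>K_*\equiv\frac{(d+1)(2w+1)}{dw-1}\,.
\end{equation}
They do not exist when $dw\le1$ or when this inequality is reversed. Above the threshold the exterior can be taken to be exactly the Schwarzschild spacetime times a flat torus. For $L\gg\lambda$ we construct such solutions without assuming that the field is weak. We also show that the second asymptotic class has no exact counterpart.

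The paper is organized in the following way. In Sec.~II we formulate the latent condition exactly and solve the field equations for spherical bodies. In Sec.~III we establish the threshold \rf{main} from both sides and then consider strong fields. Sec.~IV contains a summary.

\section{\label{sec:2}Exact solutions}

We put $c=G_N=1$, use the signature $(-,+,\ldots,+)$ and absorb the multidimensional gravitational constant into $T_{ik}$. Space has $D=3+d$ dimensions, $d\ge1$. The function $f$ is smooth near $R=0$ and
\begin{equation}\label{f}
f(R)=R+aR^2+O(R^3),\qquad F\equiv f'(R).
\end{equation}
Because of the signature, our $a$ is minus that of Ref.~\cite{EZ}. Unless stated otherwise we take $a>0$. Then the scalaron is not a tachyon, and its range is $\lambda=[4aD/(D-1)]^{1/2}$. The field equations are
\begin{equation}\label{field}
FR_{ik}-\tfrac12 fg_{ik}-\nabla_i\nabla_kF+g_{ik}\Box F=T_{ik}\,,
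\end{equation}
where $i,k=0,\ldots,D$.

As in Ref.~\cite{EZ}, the source is static and does not depend on the coordinates $y_\mu$ of the torus. We write
\begin{gather}
ds^2=g_{jl}dx^jdx^l+\sum_{\mu=4}^De^{2b_\mu}dy_\mu^2\,,\label{metric}\\
T^i_k={\rm diag}(-\rho,p,p,p,p_4,\ldots,p_D)\,,\label{emt}
\end{gather}
with $j,l=0,\ldots,3$, $g_{00}=-e^{2\nu}$ and $g_{0\alpha}=0$. All quantities are smooth functions of $x^\alpha$, $\alpha=1,2,3$, and $\nu,b_\mu,R\to0$ at infinity. We denote $P=\sum_\mu p_\mu$, so that $T=-\rho+3p+P$, $\omega_\mu=p_\mu/\rho$ and $\Omega=P/\rho$. The conservation law reads
\begin{equation}\label{cons}
\partial_\alpha p=-(\rho+p)\partial_\alpha\nu+\sum_\mu(p_\mu-p)\partial_\alpha b_\mu\,.
\end{equation}

\subsection{The latent condition}

Let $Y=(RF-f/2-T)/D$. With the help of its trace, Eq.~\rf{field} can be rewritten as the pair
\begin{equation}\label{pair}
\begin{gathered}
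FR_{ik}-\nabla_i\nabla_kF=T_{ik}+Yg_{ik}\,,\\
\Box F=f/2-Y\,.
\end{gathered}
\end{equation}
Here the argument $R$ of $f$ and $F$ may be treated as an independent function. Indeed, the trace of the first equation and the second equation together imply that it equals the scalar curvature.

We introduce
\begin{equation}\label{psi}
u=\ln F,\quad \psi=u+\sum_\mu b_\mu,\quad \cL\phi=\nabla_i(F\nabla^i\phi).
\end{equation}
For the metric \rf{metric} we have $R^\mu_\mu=-\Box b_\mu$ (no sum) and $R_{jl}=R^{(4)}_{jl}-\sum_\mu(\nabla_j\nabla_lb_\mu+\partial_jb_\mu\partial_lb_\mu)$. Hence Eqs.~\rf{pair} become
\begin{gather}
\cL u=f/2-Y,\qquad \cL b_\mu=-p_\mu-Y,\label{scal}\\
F\big(R^{(4)}_{jl}-\nabla_j\nabla_l\psi-S_{jl}\big)=T_{jl}+Yg_{jl}\,,\label{four}
\end{gather}
where $S_{jl}=\partial_ju\,\partial_lu+\sum_\mu\partial_jb_\mu\partial_lb_\mu$. We shall need three linear combinations of Eqs.~\rf{scal}. With the notation $U=RF-f$ and $W=(d+4)f/2-RF$, they are
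\begin{align}
D\cL u&=W-\rho+3p+P,\label{c1}\\
\cL[(d+2)\psi-2u]&=-d(\rho-3p+U)-2P,\label{c2}\\
\cL(\psi+2u)&=2f-RF-\rho+3p.\label{c3}
\end{align}

Next we make the standard passage to the Einstein frame \cite{Whitt,GMZ}, $\tilde g_{jl}=e^\psi g_{jl}$. Let $J=e^{-u-\psi}$. Then $\tb=J\cL$. The conformal transformation of the Ricci tensor and the identity $2Y-\cL\psi=\rho-3p+U$ turn Eq.~\rf{four} into
\begin{align}\label{ein}
\tilde R_{jl}={}&S_{jl}+\tfrac12\partial_j\psi\,\partial_l\psi\nn\\
&+F^{-1}\big[T_{jl}+\tfrac12(\rho-3p+U)g_{jl}\big].
\end{align}
These are the Einstein equations for a perfect fluid with $\tr=J\rho$, $\tp=Jp$, and for scalar fields with the potential $V=JU/2$.

The meaning of $\psi$ is seen in the linear approximation, where $p$ is negligible by Eq.~\rf{cons}. Outside a spherical body of mass $M=\int\rho\,d^3x/8\pi$, Eq.~\rf{ein} gives $g_{00}=-1+2M/r+\psi$ and $g_{\alpha\beta}=(1+2M/r-\psi)\delta_{\alpha\beta}$. Therefore,
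\begin{equation}\label{gamma}
\gamma(r)=\frac{2M-r\psi}{2M+r\psi}\,.
\end{equation}
To the same accuracy $W=Du/\lambda^2$ and $U=0$, and Eqs.~\rf{c1} and \rf{c2} yield
\begin{align}\label{lin}
4\pi(d+2)r\psi={}&\int(d\rho+2P)\,d^3x\nn\\
&+\frac2De^{-r/\lambda}\int(\rho-P)K\,d^3x\,.
\end{align}
Here $K(r)=\sinh(r/\lambda)/(r/\lambda)$ is the usual weight in the Yukawa charge of an extended body (see, e.g., \cite{KL}). For a point-like source we recover the results of Ref.~\cite{EZ}. With $E=e^{-r/\lambda}$, the first class has $\gamma=(D-E)/(D+E)$ and the second has $\gamma=(D-E)/(D-2+E)$.

Thus $\gamma=1$ at all distances means that $\psi$ vanishes outside the source. The latter condition makes sense to all orders. We call a solution of Eq.~\rf{field} an {\it exact latent soliton} if its source is contained in a ball outside which $\psi=0$. For $f=R$ this is the constancy of the internal volume, which characterizes the latent solitons of the linear model \cite{EMCZ,Rem}.

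This definition covers every spherical solution whose metric $g_{jl}$ is exactly Schwarzschild outside. In that case $R^{(4)}_{jl}=0$, and the difference of the mixed $tt$ and $\theta\theta$ components of Eq.~\rf{four} gives $(r-3M)\psi'=0$.

Let us see what the definition implies. In vacuum, $\cL\psi=f/2-(d+1)Y$. So $\psi=0$ requires
\begin{equation}\label{alg}
(d+2)f(R)-(d+1)Rf'(R)=0\,.
\end{equation}
The left-hand side is $R+O(R^2)$, so $R=0$ is an isolated root. Since $R$ is continuous and tends to zero at infinity, it vanishes throughout the exterior. Then $u=0$, $\sum_\mu b_\mu=0$, and Eq.~\rf{field} gives $R_{ik}=0$. We conclude that {\it the exterior of an exact latent soliton is Ricci-flat and has constant internal volume}. The second asymptotic class relies on a cancellation between $u\ne0$ and $\sum_\mu b_\mu\neq0$, and so it has no exact counterpart.

\subsection{Spherical bodies}

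Now we construct interiors. We take all $b_\mu$ equal to $b$ and all $Jp_\mu$ equal to $q$, and write
\begin{equation}\label{sph}
d\tilde s^2=-e^{2\tn}dt^2+\frac{dr^2}{A}+r^2(d\theta^2+\sin^2\!\theta\,d\varphi^2)
\end{equation}
with $A=1-2m(r)/r$. It is convenient to use the variable $z=\psi+2u$, for which $b=(z-3u)/d$ and $J=e^{u-z}$. A prime on a function of $r$ denotes $d/dr$, and $X=u'^2+d\,b'^2+\psi'^2/2$. Equations \rf{ein}, \rf{c3}, \rf{cons} and \rf{c1} give, in this order,
\begin{align}
m'&=\tfrac12r^2\big(\tr+V+\tfrac12AX\big),\label{o1}\\
A\tn'&=m/r^2+\tfrac12r\big(\tp-V+\tfrac12AX\big),\label{o2}\\
\tb z&=J(2f-RF)-\tr+3\tp,\label{o3}\\
\tp'&=-(\tr+\tp)\tn'+\tfrac12(\tr-3\tp+2q)\psi'-qu',\label{o4}\\
q&=(\tr-3\tp-\tau)/d,\quad \tau\equiv JW-D\tb u.\label{o5}
\end{align}
By Eqs.~\rf{o1} and \rf{o2},
\begin{equation}\label{box}
\tb\phi=A\triangle\phi+\big[2m/r^2+\tfrac12r(\tp-\tr-2V)\big]\phi',
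\end{equation}
where $\triangle$ is the flat three-dimensional Laplacian. The scalar equations and Eq.~\rf{o4} make the total source in Eq.~\rf{ein} divergence-free, so the angular Einstein equation follows from the Bianchi identity. Hence the system \rf{o1}--\rf{o5} is equivalent to Eq.~\rf{field}.

We prescribe $\tr(r)$ and $R(r)$, and read off the internal pressure from Eq.~\rf{o5}. This is a partial use of Synge's method of obtaining the matter from the geometry \cite{Synge}. Its advantage here is that no Yukawa tail can arise. Let $\tr$ and $R$ be smooth radial functions on $\mathbb R^3$ which vanish for $r\ge L$, and suppose that
\begin{equation}\label{bc}
\tp(L)=z(L)=z'(L)=0\,.
\end{equation}
Then the solution continues smoothly to $r>L$ with $\tp=q=z=0$, $m=M={\rm const}$ and, after a rescaling of time, $e^{2\tn}=A$. The exterior is the Schwarzschild spacetime times a flat torus, i.e. that of a black string ($d=1$) or a black brane ($d>1$).

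To satisfy Eqs.~\rf{bc}, we perturb a reference solution. We write $f(R)=\Phi(aR)/a$ with a fixed function $\Phi(x)=x+x^2+O(x^3)$. Then $f$ is smooth in $(a,R)$, including the value $a=0$, where $f=R$. There are two reference solutions:

(i) flat space, with $\rho_0=p_0=0$ and any $a$;

(ii) for $a=0$, a regular star of General Relativity with density $\rho_0$, pressure $p_0$ and radius $L$, multiplied by a flat torus.

\noindent In both cases $u=z=V=0$, $R=R_0\equiv\rho_0-3p_0$, $q=-R_0/2$ and $aR_0=0$. Let $\zeta$ be the regular radial solution of $\tb\zeta+R_0\zeta=0$ on the reference metric, with $\zeta(0)=1$. We fix a smooth radial function $\eta\ge0$, $\eta\not\equiv0$, supported near the centre where $\zeta>0$. We put
\begin{equation}\label{tune}
R=R_1+s\eta
\end{equation}
with a constant $s$. The triple $(a,\tr,R_1)$ will be called the data. It is measured in the norm of $\mathbb R\times C^0\times C^2$ on the ball $r\le L$.

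In terms of $k=m/r^2$, our system has the form
\begin{equation}\label{volt}
(r^2k)'=r^2G_1,\quad (r^2z')'=r^2G_2,\quad \tp'=G_3\,.
\end{equation}
As long as $A>0$, the $G_j$ are smooth functions of $r$, $k$, $z$, $z'$, $\tp$, $a$, $\tr$, $R$, $R'$ and $\triangle R$. Integration from the centre turns Eqs.~\rf{volt} into Volterra equations for $(k,z,z',\tp)$, with the bounded kernels $(r_1/r)^2$ and $1$, where $r_1\le r$. Their linearization is invertible on continuous functions by the Neumann series. By the implicit function theorem, a solution exists on $[0,L]$ near the reference one, and it depends smoothly on the data and on the three numbers $\tp(0)$, $z(0)$, $s$.

Let us vary these three numbers at the reference solution. We have $\delta u=2a\eta\,\delta s$, so that $R_0\delta u=q\,\delta u'=0$. Also $\delta V=\delta X=0$, whence $\delta m=0$. Finally, the coefficient of $\psi'$ in Eq.~\rf{o4} vanishes. We obtain
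\begin{gather}
\delta\tp'=-\big[\tn'+r(\rho_0+p_0)/(2A)\big]\delta\tp\,,\label{v1}\\
\tb\,\delta z+R_0\delta z=\eta\,\delta s+3\,\delta\tp\,.\label{v2}
\end{gather}
Suppose that the variation preserves Eqs.~\rf{bc}. Then Eq.~\rf{v1} gives $\delta\tp\equiv0$. Multiplying Eq.~\rf{v2} by $\zeta r^2e^{\tn}A^{-1/2}$ and integrating by parts, we get
\begin{equation}
\delta s\int_0^L\eta\,\zeta\,r^2e^{\tn}A^{-1/2}dr=0\,.
\end{equation}
So $\delta s=0$, and $\delta z\equiv0$ by uniqueness for the Cauchy problem at $r=L$. The Jacobian of the three conditions \rf{bc} with respect to the three numbers is therefore nonzero. A second application of the implicit function theorem shows that {\it for all data close to the reference data there is a solution satisfying Eqs.~\rf{bc}. The constant $s$ and the functions $k,z,z',\tp,q$, in the uniform norm, depend smoothly on the data.}

For smooth data this solution is smooth at the centre too. To see it, we regard $n=m/r^3$, $v=z'/r$, $z$ and $\tp$ as functions of $\xi=r^2$. They are continuous, and
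\begin{equation}\label{centre}
n(\xi)=\int_0^1x^2G_1(x^2\xi)\,dx\,,
\end{equation}
with the same formula for $v$ and $G_2$. The derivatives $dz/d\xi$ and $d\tp/d\xi$ are smooth functions of $\xi$ and of the four unknowns. The functions $G_1$ and $G_2$ contain $n$ and $v$ only in terms with a factor $\xi$. Assume that the unknowns are of class $C^N$. Then $z$ and $\tp$ are $C^{N+1}$, while $2\xi\,dn/d\xi=G_1-3n$ and $2\xi\,dv/d\xi=G_2-3v$ are $C^N$. It follows that $G_1$ and $G_2$ are $C^{N+1}$, and so are $n$ and $v$ by Eq.~\rf{centre}. Induction completes the argument.

We shall also need the pressure near the surface. Consider a layer adjacent to $r=L$ in which
\begin{equation}\label{layer}
\tr'\le0,\qquad u=0,\qquad |\tau|\le(d+2)\tr\,.
\end{equation}
There Eqs.~\rf{o4} and \rf{o5} give $\tp'=-c_1\tr-c_2\tp$, with $c_{1,2}=\tn'+O(|z'|)$. Hence
\begin{equation}\label{surf}
\begin{gathered}
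\tp(r)=\int_r^Lc_1\tr\,\exp\Big(\int_r^{r_1}c_2\,dr_2\Big)dr_1\,,\\
|\tp(r)|\le C(L-r)\,\tr(r)\sup|c_1|\,.
\end{gathered}
\end{equation}
The constant $C$ is the same for all solutions near the reference one. If $c_1>0$ and $\tr>0$ for $r<L$, then $\tp>0$ there.

\section{\label{sec:3}Exact latent solitons, black strings and black branes}

Without restrictions on the matter, any metric could be declared a solution. We therefore require
\begin{equation}\label{ec}
\rho\ge0,\quad\rho\not\equiv0,\quad-\rho\le p_\mu\le w\rho\,,
\end{equation}
where $0\le w\le\infty$, and $w=\infty$ means that there is no upper bound. Together with $|p|\le\rho$, the choice $w=1$ is the dominant energy condition, and $w=\infty$ gives the weak energy condition. The function $K(r)$ increases from $1$ to infinity, so the equation
\begin{equation}\label{Lstar}
K(L_*)=K_*=\frac{(d+1)(2w+1)}{dw-1}
\end{equation}
defines a critical radius $L_*$. For $dw\le1$ we put $L_*=\infty$. The dominant energy condition corresponds to $K_*=3(d+1)/(d-1)$, e.g., $L_*\approx4.36\lambda$ for $d=2$. The weak one corresponds to $K_*=2(d+1)/d$, e.g., $L_*\approx3.26\lambda$ for $d=1$. We consider weak fields on the two sides of $L_*$, and then strong fields.

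\subsection{$L<L_*$}

Here the body may have any shape. Let an exact latent soliton satisfy Eq.~\rf{ec}, with the source in the ball $r\equiv|x|\le L$ and $\psi=0$ outside it. By a weak field we mean that, for $r\le2L$, all the quantities
\begin{equation}\label{weak}
|\nu|,\ |b_\mu|,\ |g_{\alpha\beta}-\delta_{\alpha\beta}|,\ |aR|,\ r|\nabla\nu|,\ r|\nabla b_\mu|
\end{equation}
are at most $\epsilon\ll1$. We write $\av{\phi}=\int\phi\sqrt{-g}\,d^3x$, where $g$ is the determinant of the metric \rf{metric}. The constants in the $O(\cdot)$ symbols depend only on $f$, $d$, $w$ and $L$.

As shown in Sec.~II\,A, both $u$ and $\psi$ vanish for $r>L$. So the integral of the left-hand side of Eq.~\rf{c2} is zero. Moreover $U\ge0$, because $U(0)=0$ and $dU/dR=Rf''$ with $f''>0$. This gives the exact inequality
\begin{equation}\label{s1}
d\av{\rho}+2\av{P}\le3d\av{p}\,.
\end{equation}

Let us show that the pressure in our space is small. Equation \rf{ec} implies $|p_\mu|\le p_\mu+2\rho$, and with Eq.~\rf{s1} we find $\sum_\mu\av{|p_\mu|}\le(3d/2)\av{\rho+|p|}$. On the other hand, integration by parts and Eq.~\rf{cons} give
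\begin{align}
3\int|p|\,d^3x&=-\int x^\alpha\partial_\alpha|p|\,d^3x\nn\\
&\le\epsilon\int\Big[\rho+(d+1)|p|+\sum_\mu|p_\mu|\Big]d^3x\,.
\end{align}
Since $\sqrt{-g}=1+O(\epsilon)$, these two estimates yield
\begin{equation}\label{small}
\av{|p|}=O(\epsilon)\av{\rho},\qquad \av{|p_\mu|}=O(1)\av{\rho}\,.
\end{equation}

Now we write Eq.~\rf{c1} as
\begin{equation}\label{ell}
\partial_\alpha(H^{\alpha\beta}\partial_\beta u)-hu=\sqrt{-g}\,T/D\,,
\end{equation}
where
\begin{align*}
H^{\alpha\beta}&=\sqrt{-g}\,Fg^{\alpha\beta}=\delta^{\alpha\beta}+O(\epsilon),\\
h&=\sqrt{-g}\,W/(Du)=\lambda^{-2}+O(\epsilon)>0.
\end{align*}
The ratio $W/u$ is defined by continuity at $R=0$. We use a standard fact (Theorems 8.3 and 8.16 of Ref.~\cite{GT}). If $H^{\alpha\beta}$ is bounded and uniformly elliptic and $h\ge0$ is bounded, the Dirichlet problem for this operator in a ball has a unique weak solution. For zero boundary values and the right-hand side $\partial_\alpha j^\alpha+j^0$, the solution is bounded by a constant times $\sup|j^\alpha|+\sup|j^0|$.

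Let $\mathcal K$ solve the homogeneous Eq.~\rf{ell} in the ball $r<2L$, with $\mathcal K=K$ on the boundary. Since $\triangle K=K/\lambda^2$, the difference $\mathcal K-K$ solves the above problem with $j^\alpha=(\delta^{\alpha\beta}-H^{\alpha\beta})\partial_\beta K$ and $j^0=(h-\lambda^{-2})K$. Hence $\mathcal K=K+O(\epsilon)$ uniformly. We multiply Eq.~\rf{ell} by $\mathcal K$ and integrate. Because $u$ vanishes near the boundary, the result is $\av{T\mathcal K}=0$. In terms of $\sigma=\rho-P$, this equality and Eqs.~\rf{s1}, \rf{small} give
\begin{equation}\label{rules}
\begin{gathered}
\av{\sigma K}=O(\epsilon)\av{\rho}\,,\\
2\av{\sigma}\ge[d+2-O(\epsilon)]\av{\rho}\,.
\end{gathered}
\end{equation}

Let $\sigma_+$ and $\sigma_-$ be the positive and negative parts of $\sigma$, and $I_\pm=\av{\sigma_\pm}$. The second relation \rf{rules} shows that $I_+\ge\av{\rho}>0$ for small $\epsilon$. The first one, with $1\le K\le K(L)$ in the source, then gives
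\begin{equation}\label{i1}
[1-O(\epsilon)]\,I_+\le K(L)\,I_-\,.
\end{equation}
Thus $\sigma$ must change sign. If $dw\le1$, this contradicts Eq.~\rf{ec}. If $dw>1$, Eq.~\rf{ec} implies at every point
\begin{equation}\label{point}
\rho\ge\frac{\sigma_+}{d+1}+\frac{\sigma_-}{dw-1}\,.
\end{equation}
We insert this into the second relation \rf{rules} and use
\begin{align}\label{ident}
&2(I_+-I_-)-(d+2)\Big(\frac{I_+}{d+1}+\frac{I_-}{dw-1}\Big)\nn\\
&\qquad=\frac{d}{d+1}\,(I_+-K_*I_-)\,.
\end{align}
The result is
\begin{equation}\label{i2}
[1+O(\epsilon)]\,I_+\ge K_*I_-\,.
\end{equation}
Equations \rf{i1} and \rf{i2} require $K(L)\ge[1-O(\epsilon)]K_*$. Therefore, {\it for each $L<L_*$ there is $\epsilon_0>0$ such that no body obeying Eq.~\rf{ec}, contained in a ball of radius $L$ and having $\epsilon<\epsilon_0$, is an exact latent soliton.} We have also found that, at any $L$, a sufficiently weakly gravitating latent body has $\Omega>1$ in one part and $\Omega<1$ in another. This explains why the constant $\Omega$ of Ref.~\cite{EZ} allows only asymptotic solutions.

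In the linear approximation the same inequalities measure the unavoidable deviation. Take a spherical body with $dw>1$ and $\gamma\to1$ at infinity. By Eq.~\rf{lin}, $I_+-I_-=(d+2)\av{\rho}/2$, and so $I_+\ge K_*I_-$. Substituting $\av{\sigma K}\ge I_+-K(L)I_-$ into Eqs.~\rf{lin} and \rf{gamma}, we get for $r\ge L$
\begin{equation}\label{dev}
\frac{1-\gamma}{1+\gamma}\ge\frac{e^{-r/\lambda}}{D}\,\frac{K_*-K(L)}{K_*-1}\,.
\end{equation}
At $L=0$ the right-hand side is the value for the first asymptotic class. It falls to zero at $L=L_*$.

\subsection{$L>L_*$}

The inequalities above come close to equalities for a small core with $\omega_\mu=-1$ surrounded by a thin shell with $\omega_\mu=w$. We turn this configuration into an exact solution. If $w=\infty$, we first replace it by a finite value so large that still $K(L)>K_*$.

We choose smooth radial functions $\sigma_\pm\ge0$, with $\sigma_+$ supported in $r\le\delta$ and $\sigma_-$ in $L-2\delta\le r\le L-\delta$. Their integrals over flat space are again denoted by $I_\pm$. We normalize them by $I_+=1$ and
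\begin{equation}\label{orth}
\int\sigma K\,d^3x=0,\qquad\sigma\equiv\sigma_+-\sigma_-\,.
\end{equation}
As $\delta\to0$ we have $I_-\to1/K(L)$. So we can fix $\delta$ such that $K_*I_-<1$. Let $\chi$ be a smooth nonincreasing radial function with unit integral, positive for $r<L$ and zero for $r\ge L$. We define
\begin{equation}\label{rhohat}
\hat\rho=\frac{\sigma_+}{d+1}+\frac{\sigma_-}{dw-1}+\frac{d\,(1-K_*I_-)}{(d+1)(d+2)}\,\chi\,.
\end{equation}
The last term is positive inside the body. Hence
\begin{equation}\label{strict}
(1-dw)\hat\rho<\sigma<(1+d)\hat\rho,\qquad r<L\,.
\end{equation}
The identity \rf{ident} gives $2\int\sigma\,d^3x=(d+2)\int\hat\rho\,d^3x$.

Next, let $\hat R$ be the decaying solution of
\begin{equation}\label{Rhat}
\tfrac12(d+2)\big(\hat R-\lambda^2\triangle\hat R\big)=\sigma\,.
\end{equation}
Outside the support of $\sigma$ it equals $e^{-r/\lambda}/r$ times a multiple of the integral \rf{orth}. So $\hat R=0$ for $r\ge L-\delta$. Integration of Eq.~\rf{Rhat} shows that $\int\hat R\,d^3x=\int\hat\rho\,d^3x$.

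Now we apply Sec.~II\,B to the reference solution (i), with the data $\tr=\epsilon\hat\rho$, $R_1=\epsilon\hat R$ and the given $a$. We take $\eta$ supported in $r\le L-\delta$. For all small $\epsilon>0$ we obtain an exact smooth solution with the black string or black brane exterior. It remains to check Eq.~\rf{ec}.

To first order in $\epsilon$, Eqs.~\rf{o3} and \rf{o4} read
\begin{equation}
\triangle z=\epsilon(\hat R-\hat\rho)+s\eta+3\tp,\qquad\tp'=0\,.
\end{equation}
The conditions \rf{bc} give $\tp=0$ and then $s=0$, since $\hat R-\hat\rho$ has zero integral. Thus, for the exact solution, $s$ and $\tp$ are $O(\epsilon^2)$. By Eqs.~\rf{o5} and \rf{Rhat}, $\tau=\epsilon\sigma+O(\epsilon^2)$ uniformly.

On the closed ball $r\le L-\delta$ the function $\hat\rho$ has a positive minimum. There $\tp/\tr=O(\epsilon)$, and the strict inequalities \rf{strict} give $-\tr<q<w\tr$ for small $\epsilon$. In the remaining crust, $R=0$, so that $u=\tau=0$. The conditions \rf{layer} hold with $c_1=O(\epsilon)$, and Eq.~\rf{surf} again gives $\tp/\tr=O(\epsilon)$. Hence $q/\tr=1/d+O(\epsilon)$, which lies between $-1$ and $w$ because $dw>1$. The positive factor $J$ does not affect these ratios.

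The mass is $M=\epsilon\int\hat\rho\,d^3x/8\pi+O(\epsilon^2)$, and the quantities \rf{weak} are $O(\epsilon)$. Therefore, {\it for each $L>L_*$ and each sufficiently small $M>0$, Eq.~\rf{field} has a smooth horizonless solution of radius $L$ and mass $M$ which obeys Eq.~\rf{ec} and has $p/\rho=O(M/L)$. Its exterior is exactly the Schwarzschild spacetime times a flat torus.} Together with the previous subsection, this shows that the threshold \rf{main} is sharp.

\subsection{$L\gg\sqrt{|a|}$}

Finally, we drop the weak-field condition. We start from any regular static spherical star of General Relativity with the following properties. Its density $\rho_0$ is smooth on $\mathbb R^3$, vanishes for $r\ge L$ and is nonincreasing near $r=L$. Its pressure satisfies $0<p_0<\rho_0$ for $r<L$. No smallness of $M/L$ is assumed. For instance, a star of uniform density has $p_0<\rho_0$ whenever $2M/L<3/4$, and its edge can be smoothed.

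We use this star as the reference solution (ii). It has $q=-(\rho_0-3p_0)/2$, so that
\begin{equation}\label{dec}
0<\tp<\tr,\qquad|q|<\tr\qquad(r<L)\,.
\end{equation}
We must preserve these inequalities up to the surface. Since $\tn'(L)>0$, Eq.~\rf{surf} allows us to fix a thin layer $L-\ell\le r<L$, disjoint from the support of $\eta$, in which
\begin{equation}\label{tenth}
0<\tp\le\tr/10
\end{equation}
for every solution that is close enough to the reference one and satisfies Eq.~\rf{layer}. In particular, $0<R_0<\rho_0$ in this layer.

Let $\chi_\delta$ be a smooth cutoff, $0\le\chi_\delta\le1$, equal to $1$ for $r\le L-2\delta$ and to $0$ for $r\ge L-\delta$, with $\chi_\delta^{(N)}=O(\delta^{-N})$. We take $\tr=\rho_0$ and $R_1=\chi_\delta R_0$. The function $R_0$ vanishes to infinite order at $r=L$, so $R_1\to R_0$ in $C^2$ as $\delta\to0$. Sec.~II\,B then provides a solution for all small $\delta$ and $|a|$.

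First we put $a=0$. Then $u=0$, and in the layer
\begin{equation}
0\le\tau=\tfrac12(d+2)e^{-z}\chi_\delta R_0\le\tfrac12(d+2)e^{-z}\tr\,.
\end{equation}
Since $z\to0$ as $\delta\to0$, Eqs.~\rf{layer} and \rf{tenth} hold for small $\delta$. Now Eq.~\rf{o5} gives
\begin{equation}
-\frac12-\frac{3}{10d}-o(1)\le\frac{q}{\tr}<\frac1d\,,
\end{equation}
which proves Eq.~\rf{dec} in the layer. On the closed ball $r\le L-\ell$, Eq.~\rf{dec} follows from uniform closeness to the reference solution.

Next we fix such a $\delta<\ell$ and let $a$ be small but nonzero. On the closed ball $r\le L-\delta$ the strict inequalities \rf{dec} persist by continuity in $a$. In the crust $L-\delta\le r<L$ we have $u=\tau=0$ for any $a$. Hence Eq.~\rf{tenth} still holds, and $q=(\tr-3\tp)/d$ lies between $0$ and $\tr$.

A rescaling of all lengths multiplies $L^2$ and $a$ by the same factor and leaves $M/L$ unchanged. So a small $|a|$ at fixed $L$ is equivalent to a large $L$ in a fixed theory. Therefore, {\it for every $d\ge1$, each such star of General Relativity, scaled to a sufficiently large radius, is approximated as closely as desired by a smooth exact solution of Eq.~\rf{field}. This solution satisfies the dominant energy condition and has exactly the black string or black brane exterior.} The approximation is uniform for $m/r$, $L^2\rho$ and $L^2p$. The internal pressure is close to $-(\rho-3p)/2$, except in a thin outer layer where $T$ drops to zero.

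For $d=1$ this does not contradict Sec.~III\,A. There $M/L\to0$ at fixed $L/\lambda$, while here $L/\lambda\to\infty$ at fixed $M/L$. The sign of $a$ was not used in the present subsection or in Eq.~\rf{alg}. These two results therefore hold for $a<0$ as well.

\section{Conclusion}

We have looked for bodies in toroidal $f(R)$ models which agree with General Relativity at all distances, using the full field equations. The exact form of the latent condition is that $f'(R)$ times the internal volume is constant outside the source. This condition forces the exterior to be Ricci-flat. Hence the first asymptotic class of Ref.~\cite{EZ} can be made exact and the second cannot.

In weak fields a latent body needs tension on average, to cancel the long-range force, and a region with $\Omega>1$, to cancel the Yukawa force. Under the bounds $-1\le\omega_\mu\le w$ these requirements are compatible for $L>L_*$ and incompatible for $L<L_*$, where $L_*$ is given by Eq.~\rf{Lstar}. For large bodies we have obtained solutions in strong fields as well, with the dominant energy condition satisfied in any number of extra dimensions. Outside all the constructed bodies the metric is Schwarzschild times a flat torus. So the deflection of light, the time delay and the perihelion shift of test particles coincide with those of General Relativity to all orders.

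We have not decided the borderline case $L=L_*$. As in Ref.~\cite{EZ}, the internal pressures are phenomenological, and here they are tuned to satisfy Eqs.~\rf{bc}. Their microscopic origin and the stability of the solutions remain open.

\end{document}
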